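\documentclass[epj,final]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\zb}{\bar z}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{On the convergence of iterated resolvents in a light-cone Hamiltonian for QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
The vertex-regularized front form Hamiltonian of SU($N_c$) gauge theory
with quarks in 3+1 dimensions is constructed as a self-adjoint operator,
in the continuum and with an unlimited number of partons.
Pauli's method of iterated resolvents, which maps it on an effective
Hamiltonian in the $q\bar q$-space, is shown to converge at every value of
the coupling constant.
If the hierarchy of resolvents is broken at $n$ partons, the errors of the
effective Hamiltonian and of the bound-state masses are at most of order
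$n\exp(-4\theta\sqrt n)$, with an explicit $\theta>0$.
The retrieved Fock-space amplitudes converge as well.
This holds for all mass counterterms in the interior of a stability region.
Outside of that region the Hamiltonian is unbounded from below in every
meson channel.
For positive counterterms a second way of breaking the hierarchy gives
lower bounds, so that every mass is enclosed from both sides.
The regulators are kept finite, and confinement is not derived.
}
\maketitle

\section{Introduction}
\label{sec:1}

In spectroscopy a meson consists of a quark and an antiquark.
In quantum chromodynamics (QCD) it consists of any number of partons.
The front form of Hamiltonian dynamics \cite{dir49} allows one to compare
the two descriptions, since it assigns to a hadron a set of boost-invariant
Fock-space amplitudes \cite{leb80,bpp98}.
But every calculation of these amplitudes stops at some number of partons,
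as did the original ones of Tamm and Dancoff \cite{tam45}, see also
\cite{phw90}. How much is lost by stopping?

Pauli \cite{pau98} proposed to eliminate the higher sectors instead of
dropping them. His method of iterated resolvents removes them one at a time,
from the top down, and ends with an effective Hamiltonian in the
$q\bar q$-space. The higher amplitudes are then retrieved from the bottom up.
For the finite matrices of discretized light-cone quantization \cite{pab85}
this is exact linear algebra. In the continuum, however, there is no top
sector. The hierarchy of resolvents is infinite, and its convergence is
assumed in \cite{pau98}. It is broken there by a closure approximation
whose error is not estimated.

Convergence cannot be taken for granted. The cubic and quartic interactions
grow faster with the number of gluons than the kinetic energy does.
A cubic scalar theory has no ground state at all, although approximations
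to it can be stable \cite{gst01}. A possible instability of cut-off QCD was
already a concern of Wilson and collaborators \cite{wwh94}.

What has been learned since? In scalar models, the weights of the lowest
sectors have been computed and successive truncations have been compared
numerically \cite{hwk04,lkm15}. In QCD, heavy mesons have recently been
calculated with one dynamical gluon \cite{wu26}. Serafin, Gustin and Love
\cite{sgl26} have obtained a renormalized second-order Hamiltonian in all
Fock sectors. It is defined as a symmetric form, and its stability is left
to numerical tests. I know of no proof that the Fock-space expansion
converges for a non-Abelian front form Hamiltonian in 3+1 dimensions.

The closest rigorous results concern lattices. Tong {\it et al.}\
\cite{ton22} bound the tails of local occupation numbers in gapped
eigenstates, if the number-changing terms grow less than linearly.
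Kim and Kuwahara \cite{kik24} obtain exponential tails if a
number-conserving repulsion dominates, and a tail $\exp(-cn^{1/4})$ for the
gapped ground state of the lattice $\phi^4$ model. These hypotheses do not
cover the present case, with its continuous momenta and its number-changing
quartic terms.

The present work proves the convergence, with explicit errors, for arbitrary
coupling and without assuming a gap between the levels. Two properties of
the front form are responsible. A mass term grows like the {\em square} of
the parton number, and the gauge field Hamiltonian is a sum of squares.
The second property makes the dangerous quartic terms drop out of the
estimates. The general tools are borrowed: exponential weights from Combes,
Thomas and Agmon \cite{agm82}, see \cite{gri04} for their use on spectral
subspaces, the projection method from Feshbach \cite{fes62}, and the idea of
the lower bounds from Dirichlet-Neumann bracketing \cite{res78}.
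The main results are Eqs.(\ref{eq:heff}), (\ref{eq:wave}),
(\ref{eq:mass}) and (\ref{eq:bracket}).

\section{The light-cone Hamiltonian as a sum of squares}
\label{sec:2}

Consider SU($N_c$) with $n_f$ flavors of masses $m_f\ge0$ and with coupling
constant $g\ne0$, in the gauge $A^+=0$. Zero modes are omitted, as in
\cite{pau98}. Let $x^\pm=(x^0\pm x^3)/\sqrt2$, and let $P^-$ be twice the
generator of $x^+$-translations, so that the invariant mass squared is
$H=P^+P^--\vec P_\perp^{\,2}$.

The independent fields are $A^a_j$, $j=1,2$, and a two-component spinor
$\xi$ for each flavor. After solving the constraints, the canonical
Hamiltonian reads \cite{kos70,zhh93}
\begin{equation}
 P^-=\int dx^-d^2x_\perp
 \Big(\cE^a\cE^a+\cB^a\cB^a+\chi^\dagger\frac1{i\partial_-}\chi\Big),
\label{eq:can}
\end{equation}
with a sum over flavors understood, and with
\begin{align}
 \cE^a&=\partial_jA_j^a+\frac g{\partial_-}
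   \big(f^{abc}A^b_j\partial_-A^c_j+\xi^\dagger T^a\xi\big),\nonumber\\
 \cB^a&=\partial_1A_2^a-\partial_2A_1^a+gf^{abc}A_1^bA_2^c,\nonumber\\
 \chi&=\big(m_f+\sigma_j\partial_j-ig\sigma_jA_j^aT^a\big)\xi .
\label{eq:fields}
\end{align}
Denote the Fourier transform of a field $X$ by
\[
 \tilde X(q)=(2\pi)^{-3/2}\!\int\! dx^-d^2x_\perp\,
 e^{iq^+x^--i\vec q_\perp\vec x_\perp}X .
\]
For $q^+>0$ one has $\tilde A(q)=a(q)/\sqrt{2q^+}$,
$\tilde A(-q)=\tilde A(q)^\dagger$, $\tilde\xi(q)=b(q)$ and
$\tilde\xi(-q)=d^\dagger(q)$. All (anti-)commutators are normalized to
$\delta^3(q-q')$. Folding negative onto positive $q^+$ turns
Eq.(\ref{eq:can}) into
\begin{align}
 P^-&=\sum_r\int_{q^+>0}\!d^3q\;F_r(q)^\dagger F_r(q),\label{eq:sos}\\
 F_r&\in\Big\{\sqrt2\,\tilde\cE^a,\ \sqrt2\,\tilde\cB^a,\
   \tilde\chi/\sqrt{q^+},\ \widetilde{\chi^\dagger}/\sqrt{q^+}\Big\}.
\nonumber
\end{align}
This ordering of the operators is adopted as the definition.

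Each $F_r(q)$ removes the positive momentum $q^+$ and therefore has no term
with creation operators only. If $c_\alpha$ stands for any of $a,b,d$,
\begin{align}
 F_r(q)={}&\lambda_{r\alpha}(q)\,c_\alpha(q)\nonumber\\
 &+\frac g{(2\pi)^{3/2}}\int\frac{d^3p}{x}\,
   S_{r\beta\alpha}(z)\,c^\dagger_\beta(p)c_\alpha(p+q)\nonumber\\
 &+\frac g{(2\pi)^{3/2}}\int\frac{d^3p}{2x}\,
   J_{r\alpha\beta}(z)\,c_\alpha(p)c_\beta(q-p).
\label{eq:F}
\end{align}
It is useful to regard $(r,q)$ as an auxiliary line. The first term converts
a parton into that line. Its coefficients are $iq_j/\sqrt{q^+}$ for $\cE$,
$i\epsilon_{kj}q_k/\sqrt{q^+}$ for $\cB$, and
$(m_f+i\vec\sigma\vec q_\perp)/\sqrt{q^+}$ for $\chi$ and $\chi^\dagger$.
Thus $\lambda^\dagger\lambda$ is the free energy
$(m^2+\vec q_\perp^{\,2})/q^+$. In the second term a parton with
$x=p^++q^+$ {\em splits}, and the auxiliary line takes the fraction
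$z=q^+/x$. In the third term two partons with fractions $z=p^+/x$ and
$\zb=1-z$ {\em join} into the auxiliary line, and $x=q^+$.

The amplitudes $S$ and $J$ are read off from Eq.(\ref{eq:fields}) and are
collected in Table~\ref{tab:1}. None of them depends on a transverse
momentum. As a check, combine the first two rows with $\lambda^\dagger$.
For a massless quark with $x=1$ and $\vec p_\perp=0$, which emits a gluon
$(z,\vec l)$, this gives the familiar vertex
$T^a(2z)^{-1/2}\big(2l_j/z+(\vec\sigma\vec l\,)\sigma_j/\zb\big)$.

\begin{table*}[t]
\caption{The amplitudes of Eq.(\ref{eq:F}), up to phases, with
$C_F=(N_c^2-1)/2N_c$. The last column sums their squares over the labels of
the two lines on the other side of the vertex, at a fixed parent for $S$ and
at a fixed auxiliary line for $J$. For $J$ both orderings of the partons are
counted. Antiquarks behave like quarks, with
$\chi\leftrightarrow\chi^\dagger$. In the last row the amplitude is written
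for a gluon with fraction $z$.}
\label{tab:1}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|l|l|}
\hline
 & process & amplitude & sum of squares\\ \hline
$S$ & $q\to q\,\cE$ & $\sqrt2\,T^a/z$ & $2C_F/z^2$\\
 & $q\to g\,\chi$ & $\sigma_jT^a/\sqrt{2z\zb}$ & $C_F/(z\zb)$\\
 & $g\to g\,\cE$ & $f^{abc}\delta_{jk}(1+\zb)/(z\sqrt{2\zb})$
   & $N_c(1+\zb)^2/(2z^2\zb)$\\
 & $g\to g\,\cB$ & $f^{abc}\epsilon_{jk}/\sqrt{2\zb}$ & $N_c/(2\zb)$\\
 & $g\to\bar q\,\chi,\ q\,\chi^\dagger$ & $\sigma_jT^a/\sqrt{2z}$
   & $n_f/z$\\ \hline
$J$ & $g\,g\to\cE$ & $f^{abc}\delta_{jk}(\zb-z)/\sqrt{2z\zb}$
   & $N_c(\zb-z)^2/(z\zb)$\\
 & $q\,\bar q\to\cE$ & $\sqrt2\,T^a$ & $4n_f$\\
 & $g\,g\to\cB$ & $f^{abc}\epsilon_{jk}/\sqrt{2z\zb}$ & $N_c/(z\zb)$\\
 & $g\,q\to\chi$ & $\sigma_jT^a/\sqrt{2z}$ & $C_F/(z\zb)$\\ \hline
\end{tabular}
\end{table*}

From now on $P^+=1$ and $\vec P_\perp=0$, thus $H=P^-$. A state $\psi$ has
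components $\psi_n$ with $n$ partons, normalized with the measure
$\prod_id^3p_i\,\delta^3(\sum_ip_i-P)$. The parton number is $N$.
The projectors on more than $n$ and on at most $n$ partons are $1_{>n}$ and
$1_{\le n}$. Two diagonal operators will be needed,
\begin{equation}
 T=\sum_i\frac{m_i^2+\vec k_{\perp i}^{\,2}}{x_i},\qquad
 R=\sum_i\frac1{x_i}\ \ge\ N^2 .
\label{eq:R}
\end{equation}
The last inequality is that of Cauchy and Schwarz, since $\sum_ix_i=1$.

\section{Vertex regularization and the size of the vertices}
\label{sec:3}

The cut-off function is taken from \cite{pau98}. With a regulator mass
$m_0>0$, assign the mass $\mu=m_0$ to gluons and $\mu=(m_f^2+m_0^2)^{1/2}$
to quarks. For two lines with fractions $z,\zb$ and relative transverse
momentum $\vec l$, put $\Theta=1$ if
\begin{equation}
 \frac{\vec l^{\,2}+\mu_1^2}{z}+\frac{\vec l^{\,2}+\mu_2^2}{\zb}
 \le\Lambda^2+(\mu_1+\mu_2)^2,
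\end{equation}
and $\Theta=0$ otherwise. With $\hat\Lambda^2=\Lambda^2+4\max\mu^2$,
the support of $\Theta$ obeys
\begin{equation}
 \vec l^{\,2}\le\hat\Lambda^2z\zb,\qquad
 z,\zb\ge\epsilon\equiv m_0^2/\hat\Lambda^2 .
\label{eq:supp}
\end{equation}
The theory is regulated by multiplying $S$ and $J$ with $\Theta$.
The lines $\cE,\cB$ count as gluons, and $\chi,\chi^\dagger$ as quarks.

The terms of order $g$ in Eq.(\ref{eq:sos}) are then precisely the regulated
vertex interaction $V$ of \cite{pau98}. The terms of order $g^2$ are the
instantaneous and four-gluon interactions $W$, for which \cite{pau98} gives
no separate prescription. Here they carry one $\Theta$ at each end of the
auxiliary line. Instantaneous lines are treated in that manner also in
\cite{sgl26}. The idea of keeping $P^-$ positive by regulating a square root
of it is known from supersymmetric theories \cite{mss95}.
As usual \cite{bpp98}, a regulator which depends only on $z$ and $\vec l$
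preserves the kinematical boosts and the global symmetries.

Collect the vectors $F_r(q)\psi$ into a single state $D\psi$, which contains
partons and one auxiliary line. Its component with $k$ partons is
\begin{equation}
 (D\psi)_k=D_0\psi_k+D_1\psi_{k+1}+D_2\psi_{k+2},
\label{eq:D}
\end{equation}
where $D_0$ splits, $D_1$ converts and $D_2$ joins. In particular
$\|D_1\psi_n\|^2=\langle\psi_n,T\psi_n\rangle$.

How large are $D_0$ and $D_2$? The matrices $S^\dagger S$ and $JJ^\dagger$
are diagonal, by the orthogonality of the color matrices, of the $\sigma_j$,
and of $\delta_{jk}$ and $\epsilon_{jk}$. Their entries are sums of the last
column of Table~\ref{tab:1}. By Eq.(\ref{eq:supp}), with $\alpha=g^2/4\pi$,
\begin{equation}
 \frac{g^2}{(2\pi)^3}\int\! dz\,d^2l\;\Theta\,\rho(z)\le
 \frac{\alpha\hat\Lambda^2}{2\pi}\int_\epsilon^{1-\epsilon}\!dz\,z\zb\,\rho(z)
\label{eq:int}
\end{equation}
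for any $\rho\ge0$.

For splitting, $z\zb\rho$ equals $C_F(2/z-1)$ for a quark and
$N_c(2/z-2+z)+n_f\zb$ for a gluon. The left side of Eq.(\ref{eq:int}) is
therefore at most
\begin{equation}
 \Gamma_0=\frac{\alpha\hat\Lambda^2}{2\pi}
 \Big(2N_c\ln\frac1\epsilon+\frac{n_f}2\Big).
\end{equation}
The vector $D_0\psi_n$ is a sum of $n$ terms of equal norm, one for each
parton which can split. At fixed parent momentum $d^3q=x\,dz\,d^2l$.
Each term has thus a squared norm of at most
$\Gamma_0\langle1/x_1\rangle=\Gamma_0\langle R\rangle/n$.

For joining, $z\zb\rho$ equals $N_c(\zb-z)^2+4n_fz\zb$, $N_c$ or $C_F$.
The left side of Eq.(\ref{eq:int}) is then at most $8\Gamma_2$, with
\begin{equation}
 \Gamma_2=\frac{\alpha\hat\Lambda^2}{16\pi}\,(N_c+n_f).
\end{equation}
The two destruction operators in Eq.(\ref{eq:F}) give the factor
$\frac12\sqrt{n(n-1)}$. The Cauchy-Schwarz inequality in $(z,\vec l)$ yields
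\[
 \|D_2\psi_n\|^2\le2\Gamma_2\,n(n-1)\Big\langle\frac1{x_1+x_2}\Big\rangle ,
\]
and $\langle1/(x_1+x_2)\rangle\le\frac14\langle1/x_1+1/x_2\rangle
=\langle R\rangle/2n$.

In both cases one arrives at
\begin{equation}
 \|D_i\psi_n\|^2\le n\,\Gamma_i\,\langle\psi_n,R\psi_n\rangle,
 \qquad i=0,2 .
\label{eq:bound}
\end{equation}
The strength of the interaction will enter only through the mass
\begin{equation}
 \gamma=\sqrt{\Gamma_0}+\sqrt{\Gamma_2}.
\end{equation}

\section{Mass counterterms and stability}
\label{sec:4}

Let $\kappa_s$ be a real counterterm for the gluon and for each flavor.
The regulated Hamiltonian is the sesquilinear form
\begin{equation}
 h(\psi',\psi)=\langle D\psi',D\psi\rangle+\langle\psi',\Delta\psi\rangle,
 \quad\Delta=\sum_i\frac{\kappa_{s_i}}{x_i},
\label{eq:h}
\end{equation}
with $h[\psi]\equiv h(\psi,\psi)$. At first it is defined on the space
$\cD_0$ of states with finitely many components and finite
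$\langle T+R\rangle$. It changes the parton number by at most two.

Normal ordering of $D_0^\dagger D_0$ produces the self-induced inertias
$I_s/x$ \cite{pab85}, with $I_s$ given by the left side of
Eq.(\ref{eq:int}). They have the same form as $\Delta$. Thus
Eq.(\ref{eq:h}) comprises the normal-ordered $T+V+W$ with arbitrary kinetic
masses, which may differ from the vertex masses $m_f$.
Adding the regulator mass to all particles, as in \cite{pau98}, corresponds
to $\kappa_s=m_0^2$ if the inertias are retained.

Define the {\em stability region} $\cS$ as the set of all $\kappa$ for which
$h\ge0$ on $\cD_0$, for all color and flavor charges.
It is closed and convex, and raising any $\kappa_s$ does not lead out of it.
It contains all $\kappa$ with non-negative components, whatever the value of
$g$. A {\em meson channel} is the space of color singlets with the flavor
numbers of a given $q\bar q$-pair.

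Suppose first that $\kappa\notin\cS$. A state in $\cD_0$ with $h<0$
generates a finite-dimensional representation of color and of the flavor
phases, on which $h$ is invariant. The negative eigenspace of $h$ in it
contains an irreducible multiplet $\Phi_m$, orthonormal and with
$h[\Phi_m]=-e<0$.

Choose an orthonormal multiplet $\Phi'_m$ in the conjugate color
representation, with flavor numbers which complete those of the meson, with
finite $h[\Phi'_m]=e'$, and with all fractions above some $x_0>0$.
For example, take the antiparticles of one Fock component of $\Phi_m$ and a
singlet valence pair, with smooth wave functions of disjoint compact
supports. Boost $\Phi_m$ to the momentum $(X,\vec p)$ and $\Phi'_m$ to
$(1-X,-\vec p)$, and couple them to a singlet $\Psi$. Use a normalized wave
packet with $X_0\le X\le2X_0\le\frac12$ and $\vec p^{\,2}\le e/2$.

In every normal-ordered term of $h$, the plus-momenta of any two legs have a
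ratio of at most $\epsilon^{-2}$. Indeed, by Eq.(\ref{eq:supp}) all of them
lie between $\epsilon q^+$ and $q^+/\epsilon$. For $4X_0<\epsilon^2x_0$ no
term connects the two clusters, and boost invariance gives
\[
 h[\Psi]=\Big\langle\frac{\vec p^{\,2}-e}X+\frac{\vec p^{\,2}+e'}{1-X}\Big\rangle
 \le-\frac e{4X_0}+e+2|e'| .
\]
This tends to $-\infty$ with $X_0\to0$, at a bounded number of partons.
One concludes:
{\em For $\kappa\notin\cS$ the Hamiltonian is unbounded from below in every
meson channel, and so are all its truncations at sufficiently many partons.}

For the rest of this work $\kappa$ is an interior point of $\cS$.
All $\kappa_s$ can then be lowered by some $\delta>0$, which means
\begin{equation}
 h[\psi]\ge\delta\,\|R^{1/2}\psi\|^2\ge\delta\,\|N\psi\|^2 .
\label{eq:delta}
\end{equation}
{\em If all $\kappa_s$ are positive, this holds with $\delta=\min\kappa_s$
for every $g$ and $\Lambda$.}
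With $\bar\kappa=\max|\kappa_s|$ and $\nu^2=\delta+\bar\kappa$,
Eqs.(\ref{eq:h}) and (\ref{eq:delta}) give
\begin{equation}
 \|D\psi\|^2\le\nu^2\,h[\psi]/\delta .
\label{eq:nu}
\end{equation}
Hence $h[\psi]$ is equivalent to $\|D\psi\|^2+\|R^{1/2}\psi\|^2$.

Let $\cD$ consist of all states for which this last expression is finite and
whose components have finite $\langle T\rangle$.
By Eqs.(\ref{eq:D}) and (\ref{eq:bound}), the expression controls
$\langle\psi_n,T\psi_n\rangle$ for each $n$. A Cauchy sequence therefore
converges in the norm of $R$, and componentwise in that of $T$.
Then every $(D\psi)_k$ converges, and $\cD$ is complete.

Moreover, $\cD_0$ is dense in $\cD$. Let $c(n)$ fall linearly from 1 to 0
between $n=L$ and $n=2L$. The difference
$(Dc(N)\psi)_k-c(k+1)(D\psi)_k$ contains only $D_0$ and $D_2$.
By Eq.(\ref{eq:bound}) its norm, taken over all $k$, is at most
$\gamma L^{-1}\sqrt{2L+1}\,\|R^{1/2}\psi\|$, which vanishes for
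$L\to\infty$.

Equations (\ref{eq:delta}) and (\ref{eq:nu}) thus extend to $\cD$.
A densely defined, closed and positive form belongs to a unique self-adjoint
operator \cite{res78}. Therefore:
{\em In the interior of $\cS$ the regulated theory has a self-adjoint
Hamiltonian $H\ge\delta N^2$ on the entire continuum Fock space.}
The restriction of $h$ to any set of Fock sectors is closed as well.
A meson channel is kept fixed from here on.

\section{The decay of the Fock-space amplitudes}
\label{sec:5}

The bound (\ref{eq:bound}) exceeds the bound (\ref{eq:delta}) by a factor
$n$, so the interaction is not a small perturbation of the mass term.
Nevertheless the amplitudes decay. Define $\theta>0$ and $\beta$ by
\begin{equation}
 \sinh^2\theta=\frac{\delta}{2\gamma(\gamma+\nu)},\qquad
 \beta=\frac{(\gamma+\nu)^2+\bar\kappa}{\delta}.
\label{eq:theta}
\end{equation}

Let $w=w(N)>0$ be a weight which is constant for large $N$, and whose
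increments obey
\begin{equation}
 0\le a_k\equiv\ln\frac{w(k+1)}{w(k)}\le\frac\theta{\sqrt{k+1}} .
\label{eq:incr}
\end{equation}
From Eq.(\ref{eq:D}) one gets the identity
\[
 (Dw^{\mp1}\psi)_k=w(k+1)^{\mp1}\big[(D\psi)_k+X_k\pm Y_k\big],
\]
with
\begin{align*}
 X_k&=(\cosh a_k-1)D_0\psi_k+(\cosh a_{k+1}-1)D_2\psi_{k+2},\\
 Y_k&=\sinh a_k\,D_0\psi_k-\sinh a_{k+1}\,D_2\psi_{k+2}.
\end{align*}
The terms linear in $Y$ cancel in the real part of the scalar product,
\begin{equation}
 \re\langle Dw\psi,Dw^{-1}\psi\rangle=\|D\psi+X\|^2-\|Y\|^2 .
\label{eq:ident}
\end{equation}
Here the sum of squares does its work. The only negative term is quadratic
in the increments, and $a_k^2$ compensates the factor $n$ in
Eq.(\ref{eq:bound}).

Quantitatively, convexity gives $\sinh t\theta\le t\sinh\theta$ and
$\cosh t\theta-1\le t(\cosh\theta-1)\le\frac t2\sinh^2\theta$ for
$0\le t\le1$. With Eq.(\ref{eq:bound}),
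\begin{align*}
 \|Y\|&\le\gamma\sinh\theta\;\|R^{1/2}\psi\|,\\
 \|X\|&\le\tfrac12\gamma\sinh^2\theta\;\|R^{1/2}\psi\| .
\end{align*}
The operator $\Delta$ commutes with $w$. Using Eqs.(\ref{eq:delta}),
(\ref{eq:nu}) and (\ref{eq:theta}), one finds for all $\psi\in\cD$
\begin{align}
 \re h(w\psi,w^{-1}\psi)&\ge h[\psi]-2\|D\psi\|\,\|X\|-\|Y\|^2\nonumber\\
 &\ge\Big(1-\frac{\gamma(\nu+\gamma)}\delta\sinh^2\theta\Big)h[\psi]
 \nonumber\\
 &=\tfrac12\,h[\psi].
\label{eq:key}
\end{align}

Next one needs the cost of a sharp cut in $N$. By Eq.(\ref{eq:D}),
$D1_{>n}\psi$ consists of the components $k\ge n$ of $D\psi$, minus
$D_0\psi_n$, plus $D_2\psi_{n+1}$. Its norm is at most
$\|D\psi\|+\gamma\sqrt{n+1}\,\|R^{1/2}\psi\|$. Adding the counterterms,
\begin{equation}
 h[1_{>n}\psi]\le(n+1)\,\beta\,h[\psi].
\label{eq:cut}
\end{equation}

Now fix an upper limit $E>0$ for the masses squared of interest, and an
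integer $n_0\ge2$ with $\delta n_0^2\ge4E$. For $n\ge n_0$ choose
\[
 w(k)=\exp\Big[2\theta\big(\sqrt{k+1}-\sqrt{n_0+1}\,\big)\Big],
 \quad n_0\le k\le n+1,
\]
continued as a constant on both sides. It satisfies Eq.(\ref{eq:incr}).
All errors below are expressed by the number
\begin{equation}
 \eta_n=(n+1)\,\beta\,
 \exp\Big[-4\theta\big(\sqrt{n+2}-\sqrt{n_0+1}\,\big)\Big].
\label{eq:eta}
\end{equation}
Since $w$ is constant above $n$, Eq.(\ref{eq:cut}) gives for every
$u\in\cD$
\begin{equation}
 h[1_{>n}u]\le\eta_n\,h[wu].
\label{eq:tail}
\end{equation}
Since $w=1$ up to $n_0$, Eq.(\ref{eq:delta}) gives
\begin{equation}
 0\le\|wu\|^2-\|u\|^2\le\|1_{>n_0}wu\|^2\le\frac{h[wu]}{4E}.
\label{eq:low}
\end{equation}

Let $\Pi$ be the spectral projector of $H$ on $[0,\lambda]$, with
$\lambda\le E$. The norm $s=\|w\Pi\|$ is finite because $w$ is bounded.
If $u=\Pi u$, then also $Hu=\Pi Hu$. Equation (\ref{eq:key}) with $\psi=wu$
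yields
\[
 \tfrac12h[wu]\le\re\langle wu,wHu\rangle\le s^2\lambda\|u\|^2 .
\]
Inserted in Eq.(\ref{eq:low}), this gives $s^2\le1+s^2/2$, thus $s^2\le2$
and $h[wu]\le4\lambda\|u\|^2$. With Eqs.(\ref{eq:tail}) and (\ref{eq:delta})
one has the result:
{\em Every state $u$ composed of masses squared up to $\lambda\le E$, bound
or in the continuum, obeys for all $n\ge n_0$}
\begin{equation}
 h[1_{>n}u]\le4\lambda\,\eta_n\|u\|^2,\qquad
 \|1_{>n}u\|^2\le\eta_n\|u\|^2 .
\label{eq:decay}
\end{equation}
The derivation applies unchanged to the restriction of $h$ to any set of
sectors.

\section{The method of iterated resolvents in the continuum}
\label{sec:6}

Let $P$ project on the valence $q\bar q$-sector, and let $Q=1-P$.
Denote by $H_Q$ the operator which belongs to $h$ on $Q\cD$, and by
$H_Q^{(n)}$ the one on $Q1_{\le n}\cD$. Let the complex number $\omega$, with
$\re\omega\le E$, have a distance of at least $d>0$ from both spectra, and
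put
\begin{equation}
 c_\omega=2+|\omega|/d .
\end{equation}
Write $(h-\omega)(v,u)=h(v,u)-\omega\langle v,u\rangle$.

For a valence wave function $\varphi\in P\cD$ one looks for a state $\Psi$
with
\begin{equation}
 P\Psi=\varphi,\qquad(h-\omega)(v,\Psi)=0\quad\text{for all }v\in Q\cD .
\label{eq:Psi}
\end{equation}
Let $\varphi_Q$ be the projection of $\varphi$ on $Q\cD$ which is orthogonal
with respect to $h$. The unique solution is
$\Psi=\varphi-H_Q(H_Q-\omega)^{-1}\varphi_Q$. The function of $H_Q$ in it is
bounded by $c_\omega-1$, therefore
\begin{equation}
 h[\Psi]\le c_\omega^2\,h[\varphi].
\label{eq:apriori}
\end{equation}
The exact effective Hamiltonian is the form
\begin{equation}
 h_{\rm eff}(\varphi',\varphi;\omega)=h(\varphi',\Psi).
\end{equation}
It gives a meaning to $H+HQ(\omega-H_Q)^{-1}QH$ in the $q\bar q$-space.
By Eq.(\ref{eq:Psi}), $\Psi$ is an eigenstate of $H$ with eigenvalue
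$\omega$ precisely if
$h_{\rm eff}(\varphi',\varphi;\omega)=\omega\langle\varphi',\varphi\rangle$
for all $\varphi'$. This is the fix-point condition of \cite{pau98}.
Replacing $Q$ by $Q1_{\le n}$ defines $\Psi^{(n)}$ and $h^{(n)}_{\rm eff}$ in
the same way.

These two are what Pauli's algorithm computes. There are finitely many
sectors with at most $n$ partons. Enumerate them with the valence sector
first, start from the last one, and iterate
\begin{equation}
 H_{j-1}=H_j+H_jG_jH_j,\qquad
 G_j=\frac1{\langle j|\omega-H_j|j\rangle},
\label{eq:iter}
\end{equation}
keeping all blocks. This is Gaussian elimination in Eq.(\ref{eq:Psi}), where
each block is a bounded map from the form domain of one sector to the dual
of another. It ends at $H_1=h^{(n)}_{\rm eff}$, and back substitution gives
$\Psi^{(n)}$.

If $\omega$ is not real, or lies below the spectrum of $H_Q$, the restriction
of $\omega-H$ to any set of non-valence sectors is invertible. Then all $G_j$
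exist, since they are diagonal blocks of such inverses. In these two cases
$d=|\mathrm{Im}\,\omega|$ or $d=\inf\mathrm{spec}\,H_Q-\omega$ is admissible
for all $n$.

How fast does the iteration converge? The vector $(w^2-1)\Psi$ lies in
$Q\cD$, so that
$(h-\omega)(w^2\Psi,\Psi)=(h-\omega)(\Psi,\Psi)$.
Take the real part and use Eqs.(\ref{eq:key}) and (\ref{eq:low}):
\begin{align*}
 \tfrac12h[w\Psi]&\le h[\Psi]+\re\omega\,\big(\|w\Psi\|^2-\|\Psi\|^2\big)\\
 &\le h[\Psi]+\tfrac14h[w\Psi].
\end{align*}
Together with Eqs.(\ref{eq:tail}) and (\ref{eq:apriori}) this gives
\begin{equation}
 h[1_{>k}\Psi]\le4c_\omega^2\,\eta_k\,h[\varphi],\qquad k\ge n_0 .
\label{eq:Psitail}
\end{equation}
The same holds for $\Psi^{(n)}$.

Let $\Psi'$ solve Eq.(\ref{eq:Psi}) for $\varphi'$ and the complex conjugate
of $\omega$. Both $\Psi'-\varphi'$ and $\Psi-\Psi^{(n)}$ lie in $Q\cD$, while
$1_{\le n}\Psi'-\varphi'$ lies in $Q1_{\le n}\cD$. Therefore
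\begin{align*}
 (h-\omega)(\varphi',\Psi)&=(h-\omega)(\Psi',\Psi)
  =(h-\omega)(\Psi',\Psi^{(n)}),\\
 (h-\omega)(\varphi',\Psi^{(n)})&=(h-\omega)(1_{\le n}\Psi',\Psi^{(n)}).
\end{align*}
Subtract, and recall that $h$ changes $N$ by at most two:
\begin{equation}
 h_{\rm eff}-h^{(n)}_{\rm eff}
 =h\big(1_{>n}\Psi',\,1_{>n-2}\Psi^{(n)}\big).
\label{eq:exact}
\end{equation}
The error is a product of two tails, and Eq.(\ref{eq:Psitail}) bounds both.

For the wave function put $t=1_{>n}\Psi$ and
$y=1_{\le n}\Psi-\Psi^{(n)}$. Then $(h-\omega)(v,y)=-h(v,t)$ for all
$v\in Q1_{\le n}\cD$. As in the derivation of Eq.(\ref{eq:apriori}),
$h[y]\le(c_\omega-1)^2h[t]$, and so $h[y+t]\le c_\omega^2h[t]$.

This establishes the central result.
{\em For any coupling constant and any $n\ge n_0+2$, the iterated resolvents
give the effective $q\bar q$-Hamiltonian and the complete wave function with
the errors}
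\begin{align}
 \big|(h_{\rm eff}-h^{(n)}_{\rm eff})(\varphi',\varphi;\omega)\big|
 &\le4c_\omega^2\sqrt{\eta_n\eta_{n-2}\,h[\varphi']\,h[\varphi]}\,,
\label{eq:heff}\\
 h\big[\Psi-\Psi^{(n)}\big]&\le4c_\omega^4\,\eta_n\,h[\varphi].
\label{eq:wave}
\end{align}

A real $\omega$ may also lie in a gap of the spectrum of $H_Q$, at a distance
$d_0$ from it. Can the truncation produce spurious poles there?
Choose $E>\omega+d_0$, and suppose that $H_Q^{(n)}$ has a spectral point
$\lambda$ with $|\lambda-\omega|<d_0/2$. Take a unit vector $u$ in its
spectral subspace for $[\lambda-\tau,\lambda+\tau]$, with $\tau$ small, and
put $v=(H_Q-\lambda)^{-1}u$. Then $\|v\|\le2/d_0$ and
$h[v]\le E\|v\|^2+\|v\|$. Splitting $v$ at $n$ partons,
Eqs.(\ref{eq:cut}) and (\ref{eq:decay}) give
\[
 1=(h-\lambda)(v,u)\le\tau\|v\|+\sqrt{4E(n+1)\beta\,\eta_{n-2}\,h[v]} .
\]
For $\tau\to0$ and large $n$ this is impossible. Thus $d=d_0/2$ is
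admissible for large $n$, and {\em $h^{(n)}_{\rm eff}$ converges for every
$\omega$ outside the spectrum of $H_Q$.}

\section{Breaking the hierarchy from above and from below}
\label{sec:7}

The levels of $H$ are given by the min-max principle \cite{res78},
\begin{equation}
 M_j^2=\inf_{\dim\mathcal V=j}\ \sup_{\psi\in\mathcal V}\
 \frac{h[\psi]}{\|\psi\|^2}.
\end{equation}
They are the bound-state masses squared, counted with multiplicity, as long
as they lie below the essential spectrum. Thereafter they equal its
threshold. Denote by $M_{j,n}^2$ the levels obtained with at most $n$
partons. They decrease with $n$ and lie above $M_j^2$.

Let $M_j^2<\lambda\le E$. The range of the spectral projector $\Pi$ on
$[0,\lambda]$ has at least the dimension $j$. For a unit vector $u$ in it,
put $t=1_{>n}u$ and $v=u-t$. Then
\[
 (h-\lambda)[v]=(h-\lambda)[u]-2\re\langle t,(H-\lambda)u\rangle
 +(h-\lambda)[t].
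\]
The first term is not positive. The vector $(H-\lambda)u$ lies in the range
of $\Pi$ and has a norm of at most $\lambda$. By Eq.(\ref{eq:decay}) the
second term is therefore at most $2\lambda\eta_n$, and the third at most
$4\lambda\eta_n$. Also $\|v\|^2\ge1-\eta_n$.

For $\eta_n\le1/7$ the map $u\to v$ is thus injective, and
$h[v]\le\lambda(1+7\eta_n)\|v\|^2$. Let $\lambda$ decrease to $M_j^2$.
{\em For every level with $M_j^2<E$, and for $n\ge n_0$ with
$\eta_n\le1/7$,}
\begin{equation}
 M_j^2\ \le\ M_{j,n}^2\ \le\ (1+7\eta_n)\,M_j^2 .
\label{eq:mass}
\end{equation}
Neither a degeneracy nor a nearby threshold affects this bound.

If all $\kappa_s$ are positive, the hierarchy can also be broken from below.
Take $\delta=\min\kappa_s$, and drop squares instead of states:
\begin{equation}
 h_n^-[\psi]=\sum_{k\le n}\|(D\psi)_k\|^2+\langle\psi,\Delta\psi\rangle .
\label{eq:lower}
\end{equation}
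This form is closed on the states with finite $\langle R\rangle$ whose
components up to $n+1$ have finite $\langle T\rangle$, by the argument of
Sect.~\ref{sec:4}. It increases with $n$ and never exceeds $h$.
Its levels $m_{j,n}^2$ are therefore increasing lower bounds.

The sectors with more than $n+2$ partons decouple in $h_n^-$. They feel only
$\Delta\ge\delta(n+3)^2$, which exceeds $E$. The levels below $E$ are thus
those of a problem with finitely many sectors, and Eq.(\ref{eq:iter})
applies to it with modified top blocks.

The inequalities (\ref{eq:delta}) and (\ref{eq:nu}) hold for $h_n^-$, with
$D\psi$ restricted to $k\le n$. So do Eqs.(\ref{eq:key}) and (\ref{eq:cut}),
which were derived component by component. Consequently Eq.(\ref{eq:mass})
holds for $h_n^-$ in place of $h$. But on states with at most $n$ partons
the two forms coincide, and their truncated levels are the same
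$M_{j,n}^2$. One concludes:
{\em For positive counterterms, and under the conditions of
Eq.(\ref{eq:mass}), every level is enclosed by two calculations with
finitely many sectors,}
\begin{equation}
 m_{j,n}^2\le M_j^2\le M_{j,n}^2\le(1+7\eta_n)\,m_{j,n}^2 .
\label{eq:bracket}
\end{equation}
The first two inequalities are valid for every $n\ge2$, however small.
They allow one to judge a truncation without using the constants in
$\eta_n$.

How many partons are sufficient in advance? For $\gamma\ge\nu$,
Eq.(\ref{eq:theta}) gives $\sinh\theta\ge\sqrt\delta/2\gamma$ and thus
$\theta\ge\sqrt\delta/3\gamma$. A relative accuracy $7\eta$, with
$\eta\le1/7$, is reached as soon as
\begin{equation}
 \sqrt{n+2}\ \ge\ \sqrt{n_0+1}
 +\frac{3\gamma}{4\sqrt\delta}\,\ln\frac{(n+1)\beta}{\eta}.
\end{equation}
Up to logarithms of the parameters, the number of partons is of the order
$\sqrt{E/\delta}+(\alpha\hat\Lambda^2/\delta)\ln^2(1/\eta)$.
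It grows like a power of the cut-off at fixed $\delta$, and only
logarithmically with the inverse error.

\section{Summary and discussion}
\label{sec:8}

The starting point was the canonical front form Hamiltonian of SU($N_c$)
gauge theory, including all instantaneous interactions. In
Sects.~\ref{sec:2} and \ref{sec:3} it was written as a sum of squares, and
Pauli's vertex regularization was applied inside each square. In
Sect.~\ref{sec:4} the mass counterterms were divided into those which give a
self-adjoint Hamiltonian $H\ge\delta N^2$ and those which give no ground
state. Only the boundary between the two sets is not covered.
The identity (\ref{eq:ident}) then controlled the many-body sectors, and the
results of Sects.~\ref{sec:6} and \ref{sec:7} followed from it.

In \cite{pau98} the exact reduction to the $q\bar q$-space is formal in the
continuum, and the step which breaks the hierarchy is uncontrolled.
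Both are now replaced by statements with proofs and error bounds.
Where the Fock-space expansion had been tested numerically in scalar models
\cite{hwk04,lkm15}, it is now proved to converge for a non-Abelian theory in
3+1 dimensions.

The limitations should be stated as clearly. The cut-off $\Lambda$ and the
regulator mass $m_0$ are fixed, and they break gauge invariance and the
dynamical rotations. The bounds deteriorate when the regulators are removed.
An explicit $\delta$ is given only for positive counterterms. Whether the
counterterms required by the physical masses lie in the interior of $\cS$ is
not decided here. Nothing is claimed about the closed expression for the
effective coupling constant in \cite{pau98}, or about confinement.
Finally, the constants in $\eta_n$ are crude, and it is not known whether
the square root in the exponent is optimal.

Within the regulated theory, in the interior of $\cS$ and for any coupling
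constant, the outcome is:
\\ $\bullet$\ The Hamiltonian exists in the continuum, with all Fock sectors;
\\ $\bullet$\ The probability of more than $n$ partons is at most $\eta_n$;
\\ $\bullet$\ The effective $q\bar q$-Hamiltonian is the limit of the
iterated resolvents, with the error (\ref{eq:heff});
\\ $\bullet$\ The higher amplitudes are retrieved with the error
(\ref{eq:wave});
\\ $\bullet$\ The masses converge as in Eq.(\ref{eq:mass}), and for positive
counterterms they are enclosed from both sides.

\end{document}
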